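\documentclass[aps,prd,amsmath,amssymb,onecolumn,11pt]{revtex4}
\usepackage{bm}

\begin{document}
\title{Kerr white holes of arbitrary nonzero spin as sources of ultra high energy particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two test particles that fall from infinity into a Kerr black hole with any spin $0<a\le M$, the second one a time $T$ after the first. For open ranges of their conserved quantities they can collide near the inner horizon, with a center of mass energy that grows exponentially with $T$ for $a<M$ and linearly for $a=M$. We show that the products acquire conserved energies of the same order, pass through the white hole region of the maximal extension and reach infinity. The super-Penrose process known for extremal white holes therefore needs neither extremality nor a critical angular momentum. We obtain the escape cone, the escape probability and the spectrum in closed form, for collisions at any latitude and emission in three dimensions. For $a<M$ the product with large negative conserved energy also escapes, into the mirror asymptotic region, where it is observed with large positive energy. In an equatorial collision with two products, both escape with a limiting probability between $2/3$ and $1$. For equatorial particles of mass $m$ that plunge from rest and collide outside the event horizon, we show that the largest energy emitted by the white hole is only $(1+\sqrt2)\,m\,(1-a^2/M^2)^{-1/4}$, to leading order near extremality.
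\end{abstract}
\maketitle

\section{Introduction}

The standard models of ultra high energy cosmic rays accelerate charges with electromagnetic fields \cite{Hillas,Kotera}. It is natural to ask whether gravity alone can produce particles of arbitrarily high energy. The obvious candidate is the collisional Penrose process \cite{Penrose,Piran}, in which one product of a collision in the ergoregion has negative conserved energy and the other carries away more than was supplied. When the energy that reaches infinity is unbounded, one speaks of a super-Penrose process.

A super-Penrose process requires an unbounded center of mass energy $E_{cm}$ \cite{Wald,TZ}. This is available near the horizon of an extremal Kerr black hole if one particle has a critical angular momentum \cite{BSW}, but the products that return to the same infinity have bounded energy \cite{Bejger,HNM,Schnittman}. Unbounded energy does escape from a slightly over-spinning Kerr geometry \cite{Patil}, and from static black holes if the particles are charged or subject to an external force \cite{ZasNon}.

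Patil and Harada \cite{PH} followed the products that fall into the extremal Kerr black hole. They found that a product with energy of order $E_{cm}$ can turn back inside and leave through the white hole horizon into the next asymptotic region. With the products confined to the equatorial plane, the probability of this is just below $1/2$. Zaslavskii \cite{ZasWH} extended the process to equatorial motion around general extremal rotating holes. Both works require exact extremality and a critical angular momentum, and Ref.~\cite{PH} leaves the near-extremal case open.

Collisions near the inner horizon have been studied separately. Lake \cite{Lake} found a generic divergence of $E_{cm}$ there, but withdrew the claim because the particles cannot meet on the horizon itself. Gao and Zhong \cite{Gao} recovered a divergence for a critical angular momentum, and Zaslavskii \cite{ZasIn} showed that $E_{cm}$ can be finite but arbitrarily large close to that horizon. Ref.~\cite{Entropy} observed that particles dropped into a rotating black hole at different times collide near the inner horizon, and that the delay needed grows only logarithmically with $E_{cm}$. Recently Toporensky and Zaslavskii \cite{TopZas} described head-on collisions below the inner horizon of the Reissner-Nordstr\"om metric and anticipated a rotating counterpart. We take the idea of a delayed collision from these works. To our knowledge, the energy that such a collision sends to infinity has not been determined.

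In this paper we show that delayed collisions give a super-Penrose process in the maximal extension of every Kerr spacetime with $0<a\le M$. Almost any particle that plunges from rest at infinity can serve as the first particle, and the second one only has to satisfy an inequality on its angular momentum. We allow any reaction and any direction of emission. At high energy, the fate of a product depends only on its azimuth around the collision axis, and this gives the escape probability and the spectrum in closed form. For $a<M$ the product with negative conserved energy escapes as well, which cannot happen at extremality. The same method settles the near-extremal version of the process of Ref.~\cite{PH}, and shows that its probability $1/2$ becomes $1/3$ for emission in three dimensions. As in Refs.~\cite{PH,ZasWH}, all particles are test particles in the exact analytic extension.

Section II recalls the Kerr geometry, and Section III collects the properties of geodesics that we need. In Section IV we construct the collisions and compute the conserved quantities of the products. In Section V we follow the products to infinity and compare with collisions outside the event horizon. Section VI contains the conclusions and the limitations of the analysis.

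\section{Kerr black hole metric}

We set $G=c=1$ and assume $0<a\le M$. In ingoing null coordinates the Kerr metric is
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}\left(dv-a\sin^2\theta\, d\varphi\right)^2+2dr\left(dv-a\sin^2\theta\, d\varphi\right)+\Sigma\, d\theta^2+\frac{\sin^2\theta}{\Sigma}\left((r^2+a^2)d\varphi-a\,dv\right)^2 ,
\end{equation}
where $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=(r-r_+)(r-r_-)$ and
\begin{equation}
r_\pm=M(1\pm s),\qquad s=\sqrt{1-a^2/M^2}.
\end{equation}
Note that $r_+r_-=a^2$ and $r_\pm^2+a^2=2Mr_\pm$. The magnitude of the surface gravity of the inner horizon is
\begin{equation}
\kappa=\frac{M-r_-}{r_-^2+a^2}.
\end{equation}

We use the principal null frame
\begin{equation}
n=-\partial_r,\qquad \bar n=2(r^2+a^2)\partial_v+2a\,\partial_\varphi+\Delta\,\partial_r,\qquad
e_\theta=\frac{\partial_\theta}{\sqrt\Sigma},\qquad
e_\varphi=\frac{\partial_\varphi+a\sin^2\theta\,\partial_v}{\sqrt\Sigma\,\sin\theta}.
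\label{frame}
\end{equation}
The vectors $n$ and $\bar n$ are null and future directed, with $n\cdot\bar n=-2\Sigma$. The vectors $e_\theta$ and $e_\varphi$ are orthonormal and orthogonal to $n$ and $\bar n$. The frame is regular across the horizons covered by these coordinates.

The maximal extension has the following structure \cite{BL,Carter}. For $a<M$ the exterior region I is followed by the black hole region II, where $r_-<r<r_+$. The two branches of its inner horizon lead to regions III and III$'$ with $r<r_-$. Both are followed by a single white hole region IV, where again $r_-<r<r_+$. Region IV opens onto two asymptotically flat regions, $\mathrm{I_R}$ and its mirror image $\mathrm{I_L}$. The ingoing coordinates cover I, II and III. For $a=M$, region III borders directly on I and on a single next exterior $\mathrm{I_R}$, and there are no mirror regions. A causal geodesic can be continued through all horizons, and ends only if it hits the ring singularity.

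The Killing vectors $\partial_v$ and $\partial_\varphi$ extend to the whole manifold. Far from the hole, $\partial_v$ is future directed in $\mathrm{I_R}$ and past directed in $\mathrm{I_L}$, as in the two exteriors of the Kruskal spacetime. Hence a particle with conserved energy $E=-p\cdot\partial_v$ can reach the infinity of $\mathrm{I_R}$ only if $E>0$, and that of $\mathrm{I_L}$ only if $E<0$. In either case a static observer there measures the energy $|E|$. We say that a particle escapes if it reaches $r\to+\infty$ in some region.

\section{Geodesics of massless and massive particles}

\subsection{Equations of motion}

Consider a particle of mass $\mu\ge0$ and four-momentum $p$. We describe $p$ by
\begin{equation}
X=-p\cdot n=p_r,\qquad Y=-p\cdot\bar n,\qquad \bm p=(p\cdot e_\theta,\;p\cdot e_\varphi).
\end{equation}
These quantities are linear in $p$, and $X,Y\ge0$. The scalar product of two momenta is
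\begin{equation}
-p_1\cdot p_2=\frac{X_1Y_2+X_2Y_1}{2\Sigma}-\bm p_1\cdot\bm p_2 .
\label{dot}
\end{equation}
The constants of motion are $E$, $L=p\cdot\partial_\varphi$ and the Carter constant \cite{Carter}
\begin{equation}
K=\Sigma\,|\bm p|^2+\mu^2a^2\cos^2\theta .
\label{K}
\end{equation}
We also define $P(r)=(r^2+a^2)E-aL$ and $W(\theta)=L-aE\sin^2\theta$. Since $P+aW=\Sigma E$, we have
\begin{equation}
E=\frac{P}{\Sigma}+\frac{a\sin\theta}{\sqrt\Sigma}\;p\cdot e_\varphi .
\label{Eframe}
\end{equation}

A prime will denote the derivative with respect to Mino time \cite{Mino}, so that $(x^\alpha)'=\Sigma p^\alpha$. Equations (\ref{frame})--(\ref{K}) give
\begin{equation}
Y=P-r',\qquad \Delta X=P+r',\qquad XY=\mu^2r^2+K ,
\label{XY}
\end{equation}
and
\begin{eqnarray}
r'^2&=&R(r)\equiv P^2-\Delta\,(\mu^2r^2+K),\label{R}\\
\theta'^2&=&\Theta(\theta)\equiv K-\mu^2a^2\cos^2\theta-W^2/\sin^2\theta,\label{Theta}\\
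v'&=&(r^2+a^2)X+aW .\label{v}
\end{eqnarray}
The radial part of the Hamiltonian is $\frac12(\Delta X^2-2PX+\mu^2r^2)$, and therefore
\begin{equation}
X'=(M-r)X^2+2rEX-\mu^2r .
\label{Xp}
\end{equation}

\subsection{Massive particles falling from infinity}

We call a massive particle plunging if it comes in from the infinity of region I with $R>0$ for all $r\ge r_+$. It then has $E>0$ and $P(r_+)>0$. We consider two plunging particles with masses $m_1$ and $m_2$. Particle 1 is required to be of one of the following types.
\begin{itemize}
\item[(A)] $P_1(r_-)\le0$. This is possible only for $a<M$.
\item[(B)] $P_1(r_-)>0$, and the largest zero of $R_1$ is positive and simple. The particle then turns back in region III.
\end{itemize}
Particle 2 is required to satisfy
\begin{equation}
P_2(r_-)>0,\qquad\hbox{that is,}\qquad L_2/E_2<\ell_-\equiv 2Mr_-/a .
\label{cond2}
\end{equation}

These conditions involve no tuning. Every plunging particle with $L_2\le0$ satisfies Eq.~(\ref{cond2}). If particle 1 starts from rest, then $E_1=m_1$ and $\Theta_1=Q-L_1^2\cot^2\theta$, where $Q=K_1-(L_1-aE_1)^2$. Thus $Q\ge0$. When $Q>0$ and $P_1(r_-)>0$ we have $R_1(0)=-a^2Q<0<R_1(r_-)$, so the cubic $R_1$ has a zero in $(0,r_-)$. Its zeros are simple unless its discriminant vanishes. Hence, apart from a set of measure zero in the $(L_1,Q)$ plane, every particle that plunges from rest is of type A or B.

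On the equatorial plane the conditions are explicit. For a particle of mass $m$ starting from rest with $L=m\ell$, we have $K=m^2(\ell-a)^2$ and
\begin{equation}
R=m^2r\left[2Mr^2-\ell^2r+2M(\ell-a)^2\right].
\label{Req}
\end{equation}
The discriminant of the bracket changes sign at the four values $\ell_L<\ell_B<\ell_C\le\ell_R$ given by
\begin{equation}
\ell_{L,B}=-2M\left(1\pm\sqrt{1+a/M}\right),\qquad \ell_{C,R}=2M\left(1\mp\sqrt{1-a/M}\right),
\end{equation}
except that $\ell_C$ and $\ell_R$ merge at $a=M$. It is negative on $(\ell_L,\ell_B)$ and on $(\ell_C,\ell_R)$. The particle plunges when $\ell_L<\ell<\ell_R$, and for $\ell_B<\ell<\ell_C$ it meets a simple turning point in $(0,r_-]$. At $\ell=\ell_-$ we have $R(r_-)=0$, so the discriminant is not negative there. Since also $\ell_B<a<\ell_-\le2M$, it follows that $\ell_-\le\ell_C$. The requirements on the two particles are therefore met for
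\begin{equation}
\ell_B<\ell_1<\ell_R,\qquad \ell_L<\ell_2<\ell_- .
\label{window}
\end{equation}
In particular, any choice with $M\le\ell_1<2M$ and $-4M\le\ell_2\le0$ works for all spins $0<a\le M$.

\subsection{Potential barrier for energetic particles}

The energetic products will have $P(r)\simeq E(r^2-r_-^2)$. Their escape is then controlled by the constant
\begin{equation}
k=\inf_{r>r_+}\frac{(r^2-r_-^2)^2}{\Delta}=\inf_{r>r_+}\frac{(r-r_-)(r+r_-)^2}{r-r_+}.
\label{kdef}
\end{equation}
For $a<M$ the infimum is attained at the larger root of $2r^2-(3r_++r_-)r+r_-(r_++r_-)=0$. Writing this root as $r=M\rho$, we get $s=(\rho-1)^2/(\rho+1)$, and hence
\begin{equation}
\rho=1+\frac{s+\sqrt{s(s+8)}}{2},\qquad k=\frac{16M^2\rho^3}{(\rho+1)^2}.
\label{k}
\end{equation}
This also holds for $a=M$, where $\rho=1$ and $k=4M^2$.

We shall need a sufficient condition for escape that remains valid at and near extremality. Suppose that
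\begin{equation}
E>0,\qquad P(r_0)=0\ \ \hbox{for some}\ \ r_0\in\left(\tfrac23r_-,\,r_-\right),\qquad 0<K<k\,(E^2-\mu^2).
\label{crit}
\end{equation}
Then $P=E(r^2-r_0^2)$. On $(r_0,r_-)$ the function $P^2$ increases while $\Delta$ and $r^2\Delta$ decrease. So $dR/dr>0$ there, and $R(r_0)<0<R(r_-)$. On $[r_-,r_+]$ we have $R\ge P^2>0$. For $r>r_+$ we use $P>E(r^2-r_-^2)$ and $r^2\Delta\le(r^2-r_-^2)^2$ to obtain
\begin{equation}
R>(E^2-\mu^2)(r^2-r_-^2)^2-K\Delta\ge\left[k(E^2-\mu^2)-K\right]\Delta>0 .
\end{equation}
Thus $R$ has exactly one zero in $[r_0,\infty)$, which is simple and lies below $r_-$. A particle that satisfies Eq.~(\ref{crit}) and starts at $r>r_0$ turns back there if it is ingoing, and then escapes.

\section{High energy collisions near inner horizon}

\subsection{Approach of the first particle to the inner horizon}

Particle 1 eventually tends to $r=r_-$ from above with $P_1(r_-)\le0$ (type A), or from below with $P_1(r_-)>0$ (type B). We call this part of its worldline the final approach. In both cases $r'\to P_1(r_-)$. By Eq.~(\ref{XY}), $Y_1\to0$ and $X_1\to\infty$, while $\Delta X_1$ stays bounded.

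The final approach lasts a finite Mino time, because either $R_1(r_-)>0$, or $a<M$ and $r_-$ is a simple zero of $R_1$. So $\theta$ tends to a limit $\theta_0$. We assume $0<\theta_0<\pi$, which is automatic if $L_1\ne0$, and we write $\Sigma_0=r_-^2+a^2\cos^2\theta_0$.

For $a<M$, Eqs.~(\ref{v}) and (\ref{Xp}) give
\begin{equation}
(\ln X_1-\kappa v)'=\left[M-r-\kappa(r^2+a^2)\right]X_1+2rE_1-\frac{m_1^2r}{X_1}-\kappa aW_1 .
\end{equation}
The square bracket vanishes at $r=r_-$, and $(r-r_-)X_1$ is bounded. The right hand side is therefore bounded, and $\ln X_1-\kappa v$ has a finite limit. Hence $v\to\infty$ and
\begin{equation}
X_1\simeq \hbox{const}\times e^{\kappa v},
\label{X1a}
\end{equation}
with a positive constant. Here and below, $\simeq$ means that the ratio of the two sides tends to one.

For $a=M$ we have $X_1\simeq2P_1(M)/(M-r)^2$ and $dv/dr\simeq4M^2/(M-r)^2$. So $v\simeq4M^2/(M-r)$ and
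\begin{equation}
X_1\simeq\frac{P_1(M)}{8M^4}\,v^2 .
\label{X1b}
\end{equation}

\subsection{Collision and center of mass energy}

We fix the constants of motion of particle 2 so that it can reach the latitudes of the final approach. It is enough that $\Theta_2(\theta_0)>0$, or that both particles are equatorial. The choice $E_2=m_2$, $L_2=0$, $K_2=a^2m_2^2$ has $\Theta_2\equiv0$ and works at every latitude.

Through each sufficiently late point of the final approach there passes an ingoing geodesic with these constants and a chosen sign of $\theta'$. We take it as the worldline of particle 2, and denote the radius of the point by $r_c$. Traced backwards, this geodesic crosses the event horizon and comes from the infinity of region I. Between $r_+$ and $r_c$, Eq.~(\ref{cond2}) keeps $Y_2=P_2+\sqrt{R_2}$ bounded away from zero, so $X_2$ and $v'$ are bounded. The advanced time that particle 2 takes to get from $r_+$ to the collision thus depends continuously on the collision point, and has a finite limit as $r_c\to r_-$.

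Let $T$ be the difference between the advanced times at which particles 2 and 1 cross the event horizon. We have shown that $T$ is continuous along the final approach and differs from the value of $v$ at the collision by a convergent term. Since $v\to\infty$, every sufficiently long delay $T$ is realized by a collision. As in any collision of point particles, particle 2 has to be aimed. On the equatorial plane this amounts to choosing its initial azimuth, and even that is unnecessary if it belongs to an axisymmetric ring.

At the collision $X_2$, $Y_1$, $\bm p_1$ and $\bm p_2$ are bounded, and $Y_2\to2P_2(r_-)$. Equation (\ref{dot}) gives
\begin{equation}
E_{cm}^2=-(p_1+p_2)^2=\frac{X_1Y_2}{\Sigma}+O(1).
\end{equation}
With Eqs.~(\ref{X1a}) and (\ref{X1b}) we obtain, as $T\to\infty$,
\begin{equation}
E_{cm}\simeq C\,e^{\kappa T/2}\quad(a<M),\qquad\quad
E_{cm}\simeq\frac{\sqrt{P_1(M)P_2(M)}}{2M^2\sqrt{\Sigma_0}}\;T\quad(a=M),
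\label{Ecm}
\end{equation}
where $C>0$ does not depend on $T$. The first law agrees with the logarithmic delay noted in Ref.~\cite{Entropy}.

\subsection{Conserved energy of collision products}

We allow any reaction with any number of products, whose masses are below a fixed bound. Let $p$ be the momentum of one product, and $\bm q$ its projection on the spacelike two-plane orthogonal to $p_1$ and $p_2$. In the center of mass frame, $\bm q$ is the momentum transverse to the collision axis. The other products carry $-\bm q$, so
\begin{equation}
q\equiv|\bm q|\le E_{cm}/2 .
\label{qmax}
\end{equation}

The estimates that follow assume only that $E_{cm}$ is large, and that $r_c$, $1/\Sigma$ and the masses and constants of motion of particles 1 and 2 are bounded. They are uniform in the spin and in the momentum of the product, and they apply on either side of either horizon.

Let $S=-p_1\cdot p_2\simeq E_{cm}^2/2$. For $A=\theta,\varphi$ we decompose
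\begin{equation}
e_A=f_A+\beta_A^1\,p_1+\beta_A^2\,p_2,\qquad f_A\cdot p_1=f_A\cdot p_2=0 .
\end{equation}
The products $e_A\cdot p_i$ are bounded by Eq.~(\ref{K}). The inverse of the matrix $p_i\cdot p_j$ has entries $O(1/S)$. Hence $\beta_A^i=O(1/S)$ and
\begin{equation}
f_A\cdot f_B=f_A\cdot e_B=\delta_{AB}+O(1/S).
\end{equation}
Both $p$ and $p_1+p_2-p$ are future directed and causal, so $0\le-p\cdot p_i\le S+m_i^2$. It follows that $p\cdot e_A=p\cdot f_A+O(1)$.

We orthonormalize $f_\varphi$ and $f_\theta$, which changes $p\cdot f_A$ by $O(q/S)$. Let $\psi$ be the azimuth of $\bm q$ around the collision axis, measured from $f_\varphi$. Then
\begin{equation}
\bm p=q\,(\sin\psi,\cos\psi)+O(1).
\label{pq}
\end{equation}

Next, $X$ and $Y$ are nonnegative and conserved in the collision. From $2P=Y+\Delta X$ we get
\begin{equation}
2|P(r_c)|\le Y_1+Y_2+|\Delta|\,(X_1+X_2)=O(1),
\label{Pbound}
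\end{equation}
because $Y_i=P_i-r_i'$ and $\Delta X_i=P_i+r_i'$ are bounded. Substituting Eqs.~(\ref{pq}) and (\ref{Pbound}) in Eqs.~(\ref{Eframe}) and (\ref{K}), we find
\begin{equation}
E=\frac{a\sin\theta}{\sqrt\Sigma}\;q\cos\psi+O(1),\qquad \sqrt K=\sqrt\Sigma\;q+O(1),
\label{EK}
\end{equation}
with $\theta$ and $\Sigma$ evaluated at the collision. The radial function $P$ of the product is
\begin{equation}
P(r)=E\,(r^2-r_c^2)+P(r_c),\qquad P(r_c)=O(1).
\label{Pprod}
\end{equation}
A large transverse momentum is thus converted into a large conserved energy of either sign. For equatorial products near an extremal horizon, the corresponding relation appears in Refs.~\cite{PH,ZasWH}.

\section{White holes as sources of ultra high energy particles}

\subsection{Escape cone in the center of mass frame}

We return to the delayed collisions at a fixed spin, and define
\begin{equation}
\gamma=\frac{r_-^2+a^2\cos^2\theta_0}{a\sqrt k\,\sin\theta_0}.
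\label{gamma}
\end{equation}
We claim that for every $\eta>0$ there are $T_0$ and $q_0$ such that, if $T>T_0$, each product with $q>q_0$ behaves as follows.
\begin{itemize}
\item[(i)] If $\cos\psi\ge\gamma+\eta$, it comes out of the white hole and escapes in $\mathrm{I_R}$ with energy $E>0$.
\item[(ii)] If $\cos\psi\le-\gamma-\eta$ and $a<M$, it comes out of the white hole and escapes in $\mathrm{I_L}$, where its measured energy is $-E>0$. If $a=M$, it does not escape.
\item[(iii)] If $|\cos\psi|\le\gamma-\eta$, it does not escape.
\end{itemize}

To see this, insert Eqs.~(\ref{EK}) and (\ref{Pprod}) in Eq.~(\ref{R}). As $T$ and $q$ tend to infinity, the coefficients of the polynomial $R/q^2$ converge, uniformly in $\psi$, to those of
\begin{equation}
R_\infty(r)=\Sigma_0\left[\frac{\cos^2\psi}{\gamma^2}\,\frac{(r^2-r_-^2)^2}{k}-\Delta\right].
\label{Rinf}
\end{equation}
In case (iii), the definition (\ref{kdef}) of $k$ gives a fixed radius above $r_+$ at which $R_\infty$ is negative, uniformly in $\psi$. Then $R$ is negative there too, and the product can never cross this radius.

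Now let $a<M$ and $|\cos\psi|\ge\gamma+\eta$. The polynomial $R_\infty$ vanishes at $r_-$ with slope $\Sigma_0(r_+-r_-)>0$. We can choose $\delta>0$, independent of $\psi$, so that its slope is positive on $[r_--\delta,r_-+\delta]$. On $(r_-,r_+]$ the first term in Eq.~(\ref{Rinf}) is positive and $-\Delta\ge0$. For $r>r_+$, Eq.~(\ref{kdef}) gives
\begin{equation}
R_\infty\ge\Sigma_0\left(\frac{\cos^2\psi}{\gamma^2}-1\right)\frac{(r^2-r_-^2)^2}{k}.
\end{equation}
So $R_\infty/(1+r^4/M^4)$ has a positive lower bound on $[r_-+\delta,\infty)$, again independent of $\psi$.

These properties, and the signs of $R_\infty$ at $r_-\pm\delta$, survive a small change of the coefficients. For large $T$ and $q$, therefore, $R$ has exactly one zero $r_t$ in $[r_--\delta,\infty)$, and it is simple. We have $r_t\le r_-$, because $R>0$ between the horizons, and $r_t\le r_c$, because $R(r_c)\ge0$. An ingoing product turns back at $r_t$, far from the singularity. From then on, or from the start if the product is outgoing, $r$ increases without bound. The product thus crosses region IV and reaches the infinity of $\mathrm{I_R}$ or $\mathrm{I_L}$. The sign of $E$ decides which, and by Eq.~(\ref{EK}) it is the sign of $\cos\psi$. This proves (i) and (ii) for $a<M$.

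For $a=M$ there is no mirror region, so a product with $E<0$ cannot escape. In case (i) we apply the criterion (\ref{crit}). The collision occurs at $r_c<M$, where $\Delta>0$, so $P(r_c)=(Y+\Delta X)/2>0$. By Eq.~(\ref{Pprod}), $P$ vanishes at $r_0=(r_c^2-P(r_c)/E)^{1/2}<r_c$, and $r_0\to M$. Moreover $k(E^2-\mu^2)/K$ tends to $\cos^2\psi/\gamma^2>1$. The criterion is satisfied and the product escapes. This completes the proof.

The escape cone is open when $\gamma<1$, that is, in the belt
\begin{equation}
\sin\theta_0>\frac{\sqrt{k+8Mr_-}-\sqrt k}{2a}.
\label{belt}
\end{equation}
For $a=M$ this reads $\sin\theta_0>\sqrt3-1$, which coincides with the belt of high energy collisions found by Harada and Kimura \cite{HK}. As $a\to0$ the belt spreads to the poles. On the equator, using $a^2=r_+r_-$ and Eq.~(\ref{k}), we get
\begin{equation}
\gamma^2=\frac{r_-^3}{r_+k}=\frac{(3-\rho)^3}{16\,(\rho^2-\rho+2)} .
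\label{gammaeq}
\end{equation}
This decreases with $\rho$, so $\gamma$ increases with the spin, from $0$ as $a\to0$ to $1/2$ at $a=M$. The equator lies in the belt for every spin.

Collisions of type A lie in the belt automatically. Indeed, $P_1(r_-)\le0$ implies $0<P_1\le E_1(r^2-r_-^2)$ for $r\ge r_+$, so $R_1(M\rho)>0$ gives $K_1<kE_1^2$. On the other hand $aW_1(\theta_0)=\Sigma_0E_1-P_1(r_-)\ge\Sigma_0E_1$, so $\Theta_1(\theta_0)\ge0$ gives $K_1\ge\gamma^2kE_1^2$. Hence $\gamma<1$.

\subsection{Escape probability and spectrum}

Let $\gamma<1$. If the colliding particles are unpolarized, the initial state is symmetric under rotations about the collision axis. The angle $\psi$ is then uniformly distributed at each $q$, whatever the cross section. By (i)--(iii), the probabilities that a product of large transverse momentum escapes in $\mathrm{I_R}$ and in $\mathrm{I_L}$ tend to
\begin{equation}
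\mathcal P_R=\frac{\arccos\gamma}{\pi}\quad(0<a\le M),\qquad\quad \mathcal P_L=\mathcal P_R\quad(0<a<M),
\label{prob}
\end{equation}
while $\mathcal P_L=0$ for $a=M$.

If there are two products, their azimuths differ by $\pi$. For $a<M$ they therefore escape together, one on each side of the white hole, with probability $(2/\pi)\arccos\gamma$. For equatorial collisions this lies between $2/3$ and $1$. Conservation of energy is respected, since the large conserved energies of the two products have opposite signs, although both are measured as positive.

By Eqs.~(\ref{qmax}) and (\ref{EK}), the largest energy of a product is asymptotically
\begin{equation}
E_{\max}=\frac{a\sin\theta_0}{2\sqrt{\Sigma_0}}\,E_{cm}.
\label{Emax}
\end{equation}
It is attained by a pair of massless products with $q=E_{cm}/2$ and $\psi=0,\pi$, directions that lie inside the escape cones. Together with Eq.~(\ref{Ecm}), this shows that the energy received at infinity is unbounded for every $0<a\le M$, with the constants of motion of the incoming particles held fixed. On the equator $E_{\max}=\frac12\sqrt{r_+/r_-}\,E_{cm}$, which exceeds $E_{cm}$ itself when $a<0.8M$. Table \ref{tab} lists some values.

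We now specialize to two massless products emitted isotropically in the center of mass frame. Then $q\to\infty$ in probability as $T\to\infty$, so Eq.~(\ref{prob}) applies with no restriction on $q$. Let $z$ be the component of the emission direction along $f_\varphi$, for the product that has $z>0$. It is uniform on $[0,1]$, and $E/E_{\max}\to z$ by Eq.~(\ref{EK}). The component along $f_\theta$ is $\sqrt{1-z^2}\,\sin\chi$, with $\chi$ uniform and independent of $z$. The escape condition $\cos\psi>\gamma$ becomes
\begin{equation}
\sin^2\chi<\frac{z^2(1-\gamma^2)}{\gamma^2(1-z^2)} .
\end{equation}
The limiting number of particles that arrive in $\mathrm{I_R}$, per collision and per unit $z=E/E_{\max}$, is thus
\begin{equation}
\frac{dN}{dz}=
\begin{cases}
\dfrac2\pi\arcsin\dfrac{z\sqrt{1-\gamma^2}}{\gamma\sqrt{1-z^2}}, & 0<z<\gamma,\\[3mm]
1, & \gamma\le z\le1 .
\end{cases}
\label{spectrum}
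\end{equation}
If $\alpha$ is the polar angle from the collision axis, then $z=\sin\alpha\cos\psi$, and the mean energy delivered to $\mathrm{I_R}$ per collision is
\begin{equation}
\langle E\rangle\simeq\frac{E_{\max}}{2\pi}\int_0^\pi\sin^2\alpha\,d\alpha\int_{\cos\psi>\gamma}\cos\psi\,d\psi=\frac{\sqrt{1-\gamma^2}}{2}\,E_{\max}.
\end{equation}
For $a<M$ the mirror region receives the same spectrum and the same mean energy.

\begin{table}
\caption{Equatorial collisions in the limit of long delay, from Eqs.~(\ref{Ecm}) and (\ref{gammaeq})--(\ref{Emax}). An extra delay $2/\kappa$ multiplies the emitted energy by $e$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$a/M$ & $2/(\kappa M)$ & $2E_{\max}/E_{cm}$ & $\gamma$ & $\mathcal P_R+\mathcal P_L$\\
\hline
$0.6$ & $1.00$ & $3.00$ & $0.014$ & $0.99$\\
$0.9$ & $5.18$ & $1.60$ & $0.087$ & $0.94$\\
$0.998$ & $59.3$ & $1.07$ & $0.321$ & $0.79$\\
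$\to1$ & $\infty$ & $1$ & $1/2$ & $2/3$\\
$1$ & -- & $1$ & $1/2$ & $1/3$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Collisions outside the event horizon}

We finally apply the method to the process of Ref.~\cite{PH}, now with any spin and with emission in three dimensions. Two equatorial particles of mass $m$ start from rest at infinity with $\ell_L\le\ell_i\le\ell_R$, and collide at $r_c>r_+$ while both are ingoing. In this subsection we set $M=m=1$. For $r_c\ge2$ the vector $\partial_v$ is causal and no product has $E>2$, so we take $r_c<2$.

Let $\sigma=\sqrt{1-a}$, and let a subscript $R$ refer to the geodesic with $\ell=\ell_R$. Since $a\sigma=as/\sqrt{1+a}\le s/\sqrt2$, we have
\begin{equation}
P_R(r_+)=2(\sigma^2+s-a\sigma)\ge(2-\sqrt2)\,s ,
\label{PR}
\end{equation}
and the two sides are asymptotically equal as $a\to1$. Using $P_i(r)\ge P_R(r_+)+2(r-r_+)$ and $r_+-r_-=2s$, we get $Y_i\ge P_i\ge(1-1/\sqrt2)(r_c-r_-)$. Equations (\ref{XY}) and (\ref{dot}) then give
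\begin{equation}
X_1+X_2\le\frac{c_1}{r_c-r_-},\qquad E_{cm}^2\le\frac{c_2}{r_c-r_-}\le\frac{c_2}{2s},
\label{ext}
\end{equation}
with constants $c_1$ and $c_2$ independent of the spin. For a product,
\begin{equation}
\Sigma|\bm p|^2\le XY\le(X_1+X_2)(Y_1+Y_2)=\Sigma\left(E_{cm}^2+|\bm p_1+\bm p_2|^2\right),
\end{equation}
so $E\le E_{cm}+O(1)$ by Eq.~(\ref{Eframe}). The energy is thus bounded for each $a<1$. It can be large only if both $a$ and $r_c$ are close to $1$.

Consider a product with large $q$, which forces $a$ and $r_c$ to be close to $1$. Equation (\ref{Rinf}) then holds with $\Sigma_0=1$, $k=4$, $r_\pm=1$ and $\gamma=1/2$. If $|\cos\psi|\le1/2-\eta$, the barrier prevents escape as before. If $E<0$, then $P(r_c)>0$ and $P$ vanishes at some radius above $r_c$. There $R<0$, and the product again cannot escape.

Suppose instead that $\cos\psi\ge1/2+\eta$. From Eqs.~(\ref{XY}) and (\ref{ext}),
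\begin{equation}
Y\ge\frac KX\ge\frac{K}{c_1}(r_c-r_-),\qquad \Delta X\le c_1(r_c-r_-).
\end{equation}
For large $K$ this gives $2r'=\Delta X-Y<0$, so the product is ingoing. Since $P(r_c)\ge Y/2$, it also gives
\begin{equation}
P(r_-)\ge(r_c-r_-)\left[\frac{K}{2c_1}-E\,(r_c+r_-)\right]>0,
\end{equation}
because $K$ is of order $q^2$ and $E$ is of order $q$. The zero $r_0$ of $P$ therefore lies below $r_-$, and it tends to $1$ by Eq.~(\ref{Pprod}). Also $k(E^2-\mu^2)/K$ tends to $4\cos^2\psi>1$. The criterion (\ref{crit}) is satisfied, so the product enters the black hole, turns back and escapes in $\mathrm{I_R}$.

The limiting escape cone is thus $|\psi|<\pi/3$, and the probability is
\begin{equation}
\mathcal P_R=\tfrac13 ,
\end{equation}
both at and near extremality. Confining the products to the equatorial plane leaves only $\psi=0$ and $\psi=\pi$, which reproduces the value $1/2$ of Ref.~\cite{PH}.

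It remains to find the largest energy as $a\to1$. Take any sequence of collisions with $E_{cm}\to\infty$, and label the particles so that $Y_1\le Y_2$. Then $X_2Y_1\le X_2Y_2$ is bounded, and
\begin{equation}
E_{cm}^2=\frac{r_c^2+K_1}{r_c^2}\,\frac{Y_2}{Y_1}+O(1).
\label{Eext}
\end{equation}
So $Y_1\to0$. This forces $P_1\to0$, $\ell_1\to2$ and $K_1\to1$, and the first factor tends to $2$. Also $Y_2\le2P_2\le4(2+\sqrt2)+o(1)$.

For $\ell>a$ and $r>r_+$, both $P$ and $R$ decrease with $\ell$. By Eq.~(\ref{Req}), $R_R=2r(r-r_b)^2$ with $r_b=(1+\sigma)^2\ge r_+$. Hence
\begin{equation}
Y_1\ge P_R+\sqrt{R_R}\ge h(r_c),\qquad h(r)=P_R(r)+\sqrt{2r}\,(r_b-r).
\end{equation}
On $[1,2]$ we have $\sqrt{2r}\,dh/dr=(2r)^{3/2}+r_b-3r>0$. Moreover $h(r_+)=2P_R(r_+)$, because $R=P^2$ on the horizon. So $Y_1\ge2(2-\sqrt2)s$ by Eq.~(\ref{PR}), and Eq.~(\ref{Eext}) gives
\begin{equation}
E_{cm}^2\le\frac{4(1+\sqrt2)^2}{s}\,\left(1+o(1)\right).
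\end{equation}
This bound is approached for $\ell_1\to\ell_R$, $\ell_2\to\ell_L$ and $r_c\to r_+$, where it agrees with the horizon value found by Jacobson and Sotiriou \cite{JS}.

By Eqs.~(\ref{qmax}) and (\ref{EK}), no product has more energy than $E_{cm}/2+O(1)$. A massless product with $q=E_{cm}/2$ and $\psi=0$ attains this value asymptotically, and we have shown that it escapes. Restoring units, the supremum of the energy that these collisions send through the white hole is
\begin{equation}
E_{\rm sup}\simeq(1+\sqrt2)\;m\left(1-\frac{a^2}{M^2}\right)^{-1/4}\qquad(a\to M).
\label{sup}
\end{equation}

\section{Conclusion}

We have shown that the maximally extended Kerr spacetime admits a super-Penrose process for every spin $0<a\le M$. Two particles with fixed, untuned constants of motion are sent in from the same infinity, and the delay between them sets the energy. The products emerge from the white hole with energies that grow as $e^{\kappa T/2}$ for $a<M$ and as $T$ for $a=M$. Their escape probability and spectrum are given by Eqs.~(\ref{prob}) and (\ref{spectrum}). Below extremality both products of a two-body reaction can escape, one into each of the two asymptotic regions that adjoin the white hole.

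The exterior process of Ref.~\cite{PH} also survives below extremality, but its energy is capped by Eq.~(\ref{sup}) and its escape probability in three dimensions is $1/3$. The need for an extremal spin and a critical angular momentum thus comes from placing the collision outside the event horizon.

These results have two limitations. First, the limit of long delay is taken at fixed spin and is not uniform as $a\to0$ or $a\to M$, as the last two rows of Table \ref{tab} illustrate. Second, we have neglected back reaction, which requires at least that $E_{cm}$ and $E_{\max}$ be much smaller than $M$, and we have used the unperturbed analytic extension. A collision of type A takes place before the Cauchy horizon, but the escaping products must cross it. The factor $e^{\kappa v}$ in Eq.~(\ref{X1a}) is the same blueshift that makes this horizon unstable \cite{PI}, and a recent preprint reports that generic vacuum perturbations of subextremal Kerr admit no $C^1$ future extension \cite{SCC}. White holes are believed to be unstable as well \cite{Eardley}. We therefore make no claim that the process operates in astrophysical black holes. How much energy can still be transmitted once back reaction is included remains an open question.

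\begin{thebibliography}{99}
\bibitem{Hillas} A. M. Hillas, Annu. Rev. Astron. Astrophys. {\bf 22}, 425 (1984).
\bibitem{Kotera} K. Kotera and A. V. Olinto, Annu. Rev. Astron. Astrophys. {\bf 49}, 119 (2011).
\bibitem{Penrose} R. Penrose, Riv. Nuovo Cimento {\bf 1}, 252 (1969).
\bibitem{Piran} T. Piran, J. Shaham and J. Katz, Astrophys. J. {\bf 196}, L107 (1975).
\bibitem{Wald} R. M. Wald, Astrophys. J. {\bf 191}, 231 (1974).
\bibitem{TZ} I. V. Tanatarov and O. B. Zaslavskii, Gen. Relativ. Gravit. {\bf 49}, 119 (2017).
\bibitem{BSW} M. Ba\~nados, J. Silk and S. M. West, Phys. Rev. Lett. {\bf 103}, 111102 (2009).
\bibitem{Bejger} M. Bejger, T. Piran, M. Abramowicz and F. H{\aa}kanson, Phys. Rev. Lett. {\bf 109}, 121101 (2012).
\bibitem{HNM} T. Harada, H. Nemoto and U. Miyamoto, Phys. Rev. D {\bf 86}, 024027 (2012).
\bibitem{Schnittman} J. D. Schnittman, Phys. Rev. Lett. {\bf 113}, 261102 (2014).
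\bibitem{Patil} M. Patil, T. Harada, K. Nakao, P. S. Joshi and M. Kimura, Phys. Rev. D {\bf 93}, 104015 (2016).
\bibitem{ZasNon} O. B. Zaslavskii, {\it Super-Penrose process for nonextremal black holes}, arXiv:2103.02322.
\bibitem{PH} M. Patil and T. Harada, Phys. Rev. D {\bf 102}, 024002 (2020), arXiv:2004.12874.
\bibitem{ZasWH} O. B. Zaslavskii, {\it Super-Penrose process for extremal rotating neutral white holes}, arXiv:2005.14241.
\bibitem{Lake} K. Lake, Phys. Rev. Lett. {\bf 104}, 211102 (2010); Erratum, {\bf 104}, 259903 (2010).
\bibitem{Gao} S. Gao and C. Zhong, {\it Non-extremal Kerr black holes as particle accelerators}, arXiv:1106.2852.
\bibitem{ZasIn} O. B. Zaslavskii, Phys. Rev. D {\bf 85}, 024029 (2012).
\bibitem{Entropy} {\it Large entropy production inside black holes: a simple model}, arXiv:1006.4195.
\bibitem{TopZas} A. V. Toporensky and O. B. Zaslavskii, {\it High energy particle collisions under Cauchy horizon}, arXiv:2603.20245.
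\bibitem{BL} R. H. Boyer and R. W. Lindquist, J. Math. Phys. {\bf 8}, 265 (1967).
\bibitem{Carter} B. Carter, Phys. Rev. {\bf 174}, 1559 (1968).
\bibitem{Mino} Y. Mino, Phys. Rev. D {\bf 67}, 084027 (2003).
\bibitem{HK} T. Harada and M. Kimura, Phys. Rev. D {\bf 83}, 084041 (2011).
\bibitem{JS} T. Jacobson and T. P. Sotiriou, Phys. Rev. Lett. {\bf 104}, 021101 (2010).
\bibitem{PI} E. Poisson and W. Israel, Phys. Rev. D {\bf 41}, 1796 (1990).
\bibitem{SCC} OpenAI, {\it Generic $C^1$ future inextendibility near rotating subextremal Kerr spacetimes}, preprint (2026), github.com/openai/math.
\bibitem{Eardley} D. M. Eardley, Phys. Rev. Lett. {\bf 33}, 442 (1974).
\end{thebibliography}

\end{document}
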